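\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Para}[Theorem]{}

\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{tr\,deg}

\begin{document}

\title[Extensions of semiperfect valuation rings]{N\'eron desingularization of extensions of semiperfect valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that immediate extensions of valuation rings of residue characteristic zero are filtered direct limits of smooth algebras. We treat every residue characteristic $p$, assuming that Frobenius is surjective modulo $p$, as it is for perfect and for perfectoid valuation rings. After strict henselization, an extension of such rings is a limit of smooth algebras exactly when the smaller value group is convex in the larger one and all the maps of inertia groups are surjective. Over a base of finite dimension no henselization is needed. We also show that these valuation rings are limits of regular rings. For imperfect valuation rings, no criterion that descends along finite flat base change is possible.
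\end{abstract}

\maketitle

\section{A relative form of inseparable local uniformization}

Local uniformization is known in characteristic zero by Zariski \cite{Za}, and up to a purely inseparable extension by Temkin \cite[Theorem 1.3.2]{Te}. These results have the following consequence, noted in positive characteristic by Antieau and Datta \cite[Proposition 4.1.1]{AD} (they take $K={\bf F}_p$, but the deduction is the same).

\begin{Theorem}[Zariski, Temkin]\label{zt}
Let $W$ be a valuation ring containing a field $K$. If $K\supset{\bf Q}$, or if $K$ and $W$ are perfect of characteristic $p$, then $W$ is a filtered union of smooth $K$-subalgebras.
\end{Theorem}

We study what happens when $K$ is replaced by a valuation ring. An \emph{extension} $V\subset V'$ of valuation rings is a local inclusion. We write $K\subset K'$, $\Gamma\subset\Gamma'$, $k\subset k'$ for the fraction fields, value groups and residue fields, and $\mm,\mm'$ for the maximal ideals. An algebra is \emph{ind-smooth} if it is a filtered direct limit of smooth algebras.

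Popescu \cite[Theorem 2]{P1} showed that immediate extensions containing $\bf Q$ are ind-smooth, and later gave a criterion for all extensions containing $\bf Q$ \cite[Theorem 3]{P2}. In residue characteristic $p$ the first statement fails because of the defect. There one has results on special immediate extensions \cite{P3} and on limits of complete intersections \cite{P4}. Our goal is a necessary and sufficient condition that allows defect and mixed characteristic.

Call a valuation ring $V$ \emph{semiperfect} if either $V\supset{\bf Q}$, or $k$ has characteristic $p>0$ and Frobenius is surjective on $V/pV$. For $\pp\in\Spec V$ let $K^{\sh}_\pp$ be the fraction field of the strict henselization of $V_\pp$. We omit the index when $\pp=\mm$.

\begin{Theorem}\label{main}
Let $V\subset V'$ be an extension of valuation rings with $V'$ semiperfect. The strict henselization $V'^{\,\sh}$ is ind-smooth over $V$ if and only if
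\begin{enumerate}
\item[(a)] $V$ is semiperfect,
\item[(b)] $\Gamma$ is a convex subgroup of $\Gamma'$,
\item[(c)] $K^{\sh}_{\qq\cap V}$ is algebraically closed in $K'^{\,\sh}_\qq$ for every $\qq\in\Spec V'$.
\end{enumerate}
The same conditions characterize the ind-smoothness of $V'$ itself if $V\supset\bf Q$, or $\dim V/pV<\infty$ with $p=\operatorname{char}k>0$, or $V$ is strictly henselian.
\end{Theorem}

Under (a) the field $K$ is perfect, so (c) says that the inertia group at $\qq$ maps onto the inertia group at $\qq\cap V$. If $V\supset\bf Q$, only (b) remains, and it is a reformulation of the criterion of \cite{P2}. In that case our proof also shows that the extensions of \cite[Theorem 2]{P1} with $\Gamma=\Gamma'$ are filtered \emph{unions} of smooth subalgebras (Proposition \ref{zero}).

\begin{Corollary}\label{cor}
Let $V\subset V'$ be an extension of semiperfect valuation rings.
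\begin{enumerate}
\item If $K$ is algebraically closed, the extension is ind-smooth if and only if $\Gamma$ is convex in $\Gamma'$.
\item If $V,V'$ are the rings of integers of perfectoid fields, it is ind-smooth if and only if $\Gamma=\Gamma'$ and the inertia group of $K'$ maps onto that of $K$.
\item If $V,V'$ are henselian of dimension one and the extension is immediate, it is ind-smooth if and only if $K$ is algebraically closed in $K'$.
\end{enumerate}
\end{Corollary}

There is also an absolute statement in mixed characteristic. For algebraically closed fraction fields it follows from alterations; see \cite[\S4]{AD}, and \cite{Ly} for related approximation results.

\begin{Theorem}\label{reg}
Every semiperfect valuation ring of mixed characteristic is a filtered direct limit of regular $\bf Z$-algebras of finite type.
\end{Theorem}

One would like a criterion for all extensions, similar to the regularity condition in the General N\'eron desingularization (compare the introduction of \cite{Ta}). Regularity descends along finite faithfully flat base change. Ind-smoothness of valuation rings does not.

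\begin{Theorem}\label{ex}
For every prime $p$ there is an immediate extension $V\subset V'$ of one-dimensional valuation rings of characteristic $p$ that is not ind-smooth, although $V'\otimes_VV_1$ is ind-smooth over $V_1$ for a valuation ring $V_1$ free of rank $p$ over $V$. It satisfies {\upshape(b)} and {\upshape(c)}, and its cotangent complex is a flat module in degree zero.
\end{Theorem}

We leave two questions open. We do not know whether $V'^{\,\sh}$ can always be replaced by $V'$ in Theorem \ref{main}. We also do not treat the case where only $V$ is semiperfect; for $V={\bf F}_p$ this is the weak form of local uniformization in characteristic $p$.

\begin{Para}\textbf{The method of proof.}
The lemmas of \cite[Section 2]{P1} reduce the problem to subquotients of $V\subset V'$. For perfect rings of dimension one we follow the induction on transcendence degree of Knaf--Kuhlmann \cite{KK} and Temkin \cite{Te}. At each step we descend a known structure theorem from $\bar K$ to $K$ using traces of norm close to one, a device that goes back to Tate. Tilting carries the result to mixed characteristic.

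In infinite dimension we express (c) by first order statements about additive equations. After passing to an ultrapower, we can then find enough finite dimensional subextensions that satisfy it. Ultrapowers are used for a different purpose in \cite{P1}.
\end{Para}

\section{A reduction to subquotients}

An $A$-algebra is ind-smooth exactly when every map to it from a finitely presented $A$-algebra factors through a smooth one \cite[07C3]{SP}. Ind-smoothness is preserved by base change, composition and filtered direct limits. A flat map that is ind-smooth modulo a nilpotent ideal of the base is ind-smooth \cite[07CM]{SP}.

Let $B$ be a finitely presented $A$-algebra. As in \cite{P1}, an element of $B$ is \emph{standard} if, for some presentation $B=A[X]/I$ and some $f_1,\dots,f_r\in I$, it is a product $MN$ with $M$ an $r\times r$ minor of $(\partial f_i/\partial X_j)$ and $NI\subset(f_1,\dots,f_r)$. Multiples of standard elements are standard, and $B$ is smooth at a prime exactly when some standard element lies outside it \cite[Lemma 4]{P1}.

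In the next three lemmas $A$ is a subring of a valuation ring $W$, the element $d\in A$ is a nonzero nonunit of $W$, and $w\colon B\to W$ is a map from a finitely presented $A$-algebra. The first is a special case of \cite[Lemma 7]{P1}.

\begin{Lemma}[Popescu]\label{neron}
Let $R\to W$ be a map of $A$-algebras. Suppose that $d$ is standard in $B$ and a nonzerodivisor in $R$, and that $B\to W/d^3W$ factors through $R/d^3R$. Then $w$ factors through a smooth $R$-algebra.
\end{Lemma}

\begin{Lemma}\label{std}
If $B\to W[1/d]$ factors through a smooth $A$-algebra, then $w$ factors through a finitely presented $A$-algebra in which a positive power of $d$ is standard.
\end{Lemma}

\begin{proof}
Write $W[1/d]=W_{\mathfrak P}$. By \cite[Lemma 13]{P1}, a smooth factorization over $W_{\mathfrak P}$ lets us factor $w$ through a finitely presented algebra that is smooth at the preimage of $\mathfrak P$. So we may assume that $B$ has a standard element $b$ with $w(b)\mid d^n$ for some $n>0$. Then $w$ extends to $B[T]/(bT-d^n)$. The new equation and the new variable multiply the minor by $b$. Hence $b^2$ and its multiple $d^{2n}$ are standard there.
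\end{proof}

\begin{Lemma}\label{lift}
Every map $\bar S\to W/dW$ from a smooth $A/dA$-algebra factors through $S/dS$ for some smooth $A$-algebra $S$ with a map $S\to W$.
\end{Lemma}

\begin{proof}
After localizing, $\bar S=A[Y]/(d,g_1,\dots,g_r)$, with an $r\times r$ minor $M$ of $(\partial g_i/\partial Y_j)$ invertible in $\bar S$. Lift the image of $Y$ to a tuple $y$ in $W$ and write $g_i(y)=dt_i$. Take $S=(A[Y,T]/(g_i-dT_i)_i)_M$, with $Y\mapsto y$ and $T\mapsto t$.
\end{proof}

The next proposition is modelled on \cite[Proposition 20]{P1}; compare Tang's slicing criterion \cite{Ta}. For $\pp\in\Spec V$ we write $V'_\pp=V'\otimes_VV_\pp$.

\begin{Proposition}\label{slice}
An extension $V\subset V'$ is ind-smooth provided that
\begin{enumerate}
\item $K\to V'\otimes_VK$ is ind-smooth,
\item for each prime $\pp\ne0$ of $V$ there is a prime $\pp_1\subsetneq\pp$ such that $V_\pp/dV_\pp\to V'_\pp/dV'_\pp$ is ind-smooth for all $d\in\pp\setminus\pp_1$.
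\end{enumerate}
\end{Proposition}

\begin{proof}
Fix $B\to V'$ with $B$ finitely presented over $V$. Let $U$ be the set of primes $\pp$ such that $B\to V'_\pp$ factors through a smooth $V$-algebra. Such a factorization already exists over $V'[1/d]$ for some $d\in V\setminus\pp$, so $U$ is open. By (1) it contains $0$.

Suppose that $U\ne\Spec V$. Let $\pp$ be the smallest prime outside $U$ and choose $\pp_1$ as in (2). Since $\pp_1\in U$, there is a smooth factorization over $V'[1/d]$ with $d\notin\pp_1$, and necessarily $d\in\pp$. Put $W=V'_\pp$. By Lemma \ref{std}, after refining $B\to W$ and replacing $d$ by a power, $d$ is standard in $B$. By (2) and Lemma \ref{lift}, the map $B\to W/d^3W$ factors through $S/d^3S$ for a smooth $V$-algebra $S$ mapping to $W$. Lemma \ref{neron} gives $\pp\in U$, a contradiction. Thus $\mm\in U$.
\end{proof}

\section{Necessary conditions for ind-smoothness}

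\begin{Proposition}\label{nec}
Every ind-smooth extension $V\subset V'$ of valuation rings satisfies {\upshape(b)} and {\upshape(c)}. If $V'$ is semiperfect, so is $V$.
\end{Proposition}

\begin{proof}
For (b), let $xy=d$ with $x,y\in V'$ and $0\ne d\in V$. We must show that $\val(x)\in\Gamma$. The equation lifts to $\tilde x\tilde y=d$ in a local ring $S$ of a smooth $V$-algebra, with $S\to V'$ local. The ideal $\mm S$ is prime. The ring $S_{\mm S}$ is essentially \'etale over some $V[X]_{\mm V[X]}$, so it is a valuation ring with value group $\Gamma$. Hence $d=d_1d_2$ in $V$ with $\tilde x\in d_1S_{\mm S}$ and $\tilde y\in d_2S_{\mm S}$. The elements of $S\setminus\mm S$ are nonzerodivisors modulo $d_i$ by \cite[046Z]{SP}. So $\tilde x\in d_1S$ and $\tilde y\in d_2S$, which forces $\val(x)=\val(d_1)$.

For (c), let $O\subset O'$ be the strict henselizations of $V_{\qq\cap V}\subset V'_\qq$. Then $O'$ is ind-\'etale over $O\otimes_VV'$, hence ind-smooth over $O$. A smooth $O$-algebra with nonempty closed fibre has an $O$-point. So every finite system of equations over $O$ that is solvable in $O'$ is solvable in $O$. Applying this to the minimal polynomial of an algebraic element of $O'$ gives (c).

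Finally, let $V'$ be semiperfect of residue characteristic $p>0$ and let $a\in V$. By the last paragraph, $a=X^p+pY$ is solvable in $V^{\sh}$. The Frobenius of $V^{\sh}/pV^{\sh}$ is the base change of that of $V/pV$, because $V\to V^{\sh}$ is ind-\'etale. By faithful flatness, $a$ is a $p$-th power in $V/pV$.
\end{proof}

Semiperfectness passes to localizations and to quotients by primes. By the remark on Frobenius just made, it also passes to henselizations and strict henselizations. All residue fields of a semiperfect valuation ring are perfect.

Suppose that (b) holds. For $\pp\in\Spec V$ let $\pp'$ be the prime of $V'$ attached to the same convex subgroup of $\Gamma$. Then $V'_\pp=V'_{\pp'}$. For $\pp_1\subset\pp$ we call
\[
(V/\pp_1)_\pp\subset(V'/\pp_1')_{\pp'}
\]
a \emph{subquotient} of $V\subset V'$. Its two rings have the same value group. Modulo $d\in\pp\setminus\pp_1$ it is the map in Proposition \ref{slice}(2).

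\begin{Lemma}\label{perm}
If $V\subset V'$ satisfies {\upshape(a), (b), (c)}, then its subquotients satisfy {\upshape(c)}.
\end{Lemma}

\begin{proof}
Let $O\subset O'$ be the strict henselizations at corresponding primes containing $\pp_1$ and $\pp_1'$. The fields to be compared are the residue fields $\kappa\subset\kappa'$ of $O_{\pp_1}\subset O'_{\pp_1}$. These two rings are henselian, being localizations of henselian valuation rings. An element of $\kappa'$ algebraic over $\kappa$ is separable over it. By Hensel's lemma it lifts to an element of $O'_{\pp_1}$ algebraic over $\Frac O$. By (c) the lift lies in $O_{\pp_1}$.
\end{proof}

\section{Filtered unions in residue characteristic zero}

Valuations are tacitly extended to algebraic closures. The first lemma is a form of Kaplansky's description of transcendental pseudo-limits \cite{Ka}; see also \cite[Lemma 15]{P1}.

\begin{Lemma}\label{kap}
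Let $V\subset V'$ have $\Gamma=\Gamma'$ and let $t\in K'$ be transcendental over $K$. Suppose that
\begin{equation}\tag{$*$}
\text{for each $c\in\bar K$ there is $b\in K$ with $\val(t-b)>\val(t-c)$.}
\end{equation}
For $b\in K$ put $x_b=(t-b)/r_b$, where $r_b\in K$ has value $\val(t-b)$. Then $V'\cap K(t)$ is the filtered union of the rings $V[x_b]_{\mm'\cap V[x_b]}$.
\end{Lemma}

\begin{proof}
These rings increase with $\val(t-b)$. If $\val(t-b)>\val(t-c)$, then $t-c=(b-c)(1+\epsilon x_b)$ with $\epsilon=r_b/(b-c)$ of positive value. Let $0\ne f\in K[T]$. Factoring $f$ over $\bar K$, we get $f(t)\in f(b)(1+\mm V[x_b])$ as soon as $b$ is closer to $t$ than the roots of $f$. Apply this to the numerator and the denominator of an element of $V'\cap K(t)$.
\end{proof}

\begin{Lemma}\label{unr}
Let $V\subset V'$ be an extension, let $u_1,\dots,u_n\in V'$ be algebraically independent over $K$, and put $A=V[u]_{\mm'\cap V[u]}$, so that $A^{\sh}\subset V'^{\,\sh}$. Every finite subset of $V'\cap A^{\sh}$ lies in a smooth $V$-subalgebra of $V'$.
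\end{Lemma}

\begin{proof}
Let $F$ be the field generated by the subset over $K(u)$. Since $A$ is normal and $F\subset\Frac A^{\sh}$, the ring $F\cap A^{\sh}$ is a localization of an \'etale $V[u]$-algebra \cite[Chapitre X, Th\'eor\`emes 1, 2]{Ra}. We may take this algebra to be a domain. It then lies in $K'\cap V'^{\,\sh}=V'$, and contains the subset after one element is inverted.
\end{proof}

\begin{Proposition}\label{zero}
If ${\bf Q}\subset V\subset V'$ and $\Gamma=\Gamma'$, then $V'$ is a filtered union of smooth $V$-subalgebras.
\end{Proposition}

\begin{proof}
The conclusion is transitive in towers $V\subset V_1\subset V_2$. Indeed, a smooth $V_1$-subalgebra of $V_2$ descends to a smooth algebra $T$ over a large smooth $V$-subalgebra $S\subset V_1$, and $T\to T\otimes_SV_1$ is injective by flatness.

We may assume that $K'/K$ is finitely generated. Adjoining lifts of a transcendence basis of $k'/k$ gives a localized polynomial ring. So we are reduced to $K'=K(t)$ with $k'/k$ algebraic. Then $V^{\sh}\subset V'^{\,\sh}$ is immediate, and $K^{\sh}$ is algebraically closed in $K'^{\,\sh}$ because there is no defect in residue characteristic zero. If $t$ is algebraic, Lemma \ref{unr} applies with $n=0$.

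Let $t$ be transcendental and $c\in\bar K$. As $\bar K(t)/\bar K$ is immediate, some $c'\in\bar K$ is closer to $t$ than $c$. The conjugates of $c'$ over $K^{\sh}$ remain conjugate over the henselian field $K'^{\,\sh}$, so they are all equally close to $t$. Their mean lies in $K^{\sh}$ and is closer to $t$ than $c$. Thus $(*)$ holds over $K^{\sh}$. By Lemma \ref{kap}, a given finite subset of $V'$ lies in the localization of $V^{\sh}[x]$ for some $x=(t-b)/r$ with $b\in K^{\sh}$ and $r\in K$.

It remains to replace $x$ by an element of $K'$. Let $q$ be the minimal polynomial of $b$ over $K$. Write $q(b+rX)=\rho g(X)$, with $\rho\in K$ and $g\in V^{\sh}[X]$ of nonzero reduction. That reduction has degree $m\ge1$, since $g(0)=0$. Put
\[
u=g^{(m-1)}(x)=r^{m-1}q^{(m-1)}(t)/\rho\in V',\qquad A=V[u]_{\mm'\cap V[u]}.
\]
The reduction of $g^{(m-1)}$ has degree one. So $u$ is transcendental, and Hensel's lemma for $g^{(m-1)}(X)-u$ gives $x\in A^{\sh}$. Our finite subset therefore lies in $A^{\sh}$, and Lemma \ref{unr} applies.
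\end{proof}

\section{Extensions of dimension one}

In dimension one we use absolute values.

\begin{Lemma}\label{trace}
Let $K\subset E$ be henselian valued fields of rank one and characteristic $p$, with $K$ perfect and algebraically closed in $E$. Let $L/K$ be finite Galois with group $G$, and let $\rho>1$. Then $G=\Gal(EL/E)$ acts by isometries, and
\begin{enumerate}
\item $L/K$ has a basis $(e_i)$ whose trace dual basis $(e_i^*)$ satisfies $|e_i||e_i^*|<\rho$;
\item there is an $E$-linear retraction $\tau\colon EL\to E$ with $\tau(L)=K$ such that
\[
|\tau(z)|\le\rho|z|,\qquad|\tau(z)-z|\le\rho\max_{\sigma\in G}|\sigma z-z|.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The first assertion holds because $E/K$ is regular and $E$ is henselian. Start with any basis, and any $\lambda\in L$ of trace $1$. Taking $p^n$-th roots preserves dual bases and the equation $\Tr\lambda=1$, and it brings nonzero absolute values arbitrarily close to $1$. This gives (1), and (2) with $\tau(z)=\Tr(\lambda z)$.
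\end{proof}

\begin{Lemma}\label{abh}
Let $V\subset V'$ be one-dimensional of characteristic $p$, with $K$ perfect and $K^{\sh}$ algebraically closed in $K'^{\,\sh}$. Suppose that $K'/K$ is finitely generated and $\trdeg K'/K=\trdeg k'/k$. Then $V'$ is ind-smooth over $V$.
\end{Lemma}

\begin{proof}
The field $k'$ is finitely generated over the perfect field $k$. Let $z$ lift a separating transcendence basis, and put $E_0=K(z)^{\sh}\subset E=K'^{\,\sh}$. By Lemma \ref{unr} it is enough to prove $E=E_0$.

Let $L/K^{\sh}$ be finite Galois. Its group acts trivially on the residue field of $EL$, since that of $E$ is separably closed. So if $u\in EL$ and $|u|\le1$, Lemma \ref{trace}(2) with $\rho$ close to $1$ gives $|\tau(u)-u|<1$. Hence $E\bar K$ has the same residue field as $E$, and this field is separable over $\bar k(\bar z)$.

By the stability theorem \cite[Theorem 1.1]{Ku2}, the henselization $\bar K(z)^h$ for the Gauss valuation is defectless. Its value group is divisible. Therefore its finite extensions inside $E\bar K$ are unramified, and lie in the strictly henselian field $E_0\bar K$. Thus $E\bar K=E_0\bar K$. Since $E$ and $\bar K$ are linearly disjoint over $K^{\sh}$, we get $E=E_0$.
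\end{proof}

The next lemma is essentially contained in Temkin's study of one-dimensional fields over a deeply ramified base \cite[\S6]{Te}; see also \cite{DG}. We deduce it from the algebraically closed case. Traces are used in a similar way for tame extensions in \cite{KV}.

\begin{Lemma}\label{curve}
Let $K\subset E$ be as in Lemma \ref{trace}. Suppose that $E/K$ is immediate and $E$ is the henselization of a function field of one variable over $K$. Then either $K$ is dense in $E$, or $K(t)$ is dense in $E$ for some transcendental $t\in E$ satisfying $(*)$.
\end{Lemma}

\begin{proof}
We begin with two uses of $\tau$. First, if $K\subset M\subset E$ and $M\bar K$ is dense in $E\bar K$, then $M$ is dense in $E$, because $\tau(ML)=M$. Second, every transcendental $t\in E$ satisfies $(*)$. Indeed, $E\bar K/\bar K$ is immediate, so for $c\in\bar K$ there is $c'\in\bar K$ with $|t-c'|<|t-c|$. Then $|t-\tau(c')|\le\rho|t-c'|<|t-c|$ for $\rho$ close to $1$.

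An immediate function field of one variable over an algebraically closed field is henselian rational \cite[Theorem 1.3]{Ku3}. That is, $E\bar K=\bar K(x)^h$ for some $x$. Choose a finite Galois $L/K$, with group $G$, such that $x\in EL$. Let $C$ be the completion of $\bar K$. If $x\in C$, then $\bar K$ is dense in $E\bar K$ and we are done. Otherwise $r_0=\inf_{c\in C}|x-c|$ is positive, and it is not attained, by immediacy.

For $r\in|C^*|$ with $r>r_0$ put $D(r)=\{c\in C:|x-c|\le r\}$. These closed discs have empty intersection. A nonzero convergent power series $f$ on one of them has finitely many zeros. So on a smaller one it has none, and $|f|$ is constantly $|f(x)|$ there. Thus evaluation at $x$ is injective, and the elements $f(x)$ form a field. This field is the local ring of a point of type 4 on the analytic line. It is a henselian valued field \cite[Theorem 2.3.3]{Be}, so it contains $E\bar K$.

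Each $\sigma\in G$ extends to an isometric automorphism of $E\bar K$ preserving $\bar K$. So the last paragraph applies to $\sigma x$, with the same $r_0$. We obtain convergent series with $\sigma x=f_\sigma(x)$ and $x=g_\sigma(\sigma x)$. For $r$ close to $r_0$, each $f_\sigma$ maps $D(r)$ into the domain of $g_\sigma$, and $g_\sigma\circ f_\sigma$ is the identity. By Weierstrass preparation, $f_\sigma$ is an isomorphism of $D(r)$ onto a disc and multiplies distances by a constant. The constant is $1$, because $x$ and $\sigma x$ have the same distance $r_0$ from $C$.

Fix $s\in|C^*|$ with $r_0<s<r$, and $c\in D(s)$. Write $f_\sigma=\sum_ja_{\sigma j}(X-c)^j$. Then $|a_{\sigma j}|r^{j-1}\le1$ for $j\ge1$, whence
\[
|a_{\sigma j}|s^{j-1}\le s/r\qquad(j\ge2).
\]
Choose $(e_i)$ as in Lemma \ref{trace}(1) with $\rho=r/s$, and put
\[
h_i=\sum_{\sigma\in G}\sigma(e_i)f_\sigma=\sum_jb_{ij}(X-c)^j.
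\]
Then $h_i(x)=\Tr(e_ix)\in E$, and so $\sum_ie_i^*h_i=X$. Comparing linear terms, we find an index $i$ with
\[
|b_{i1}|\ge|e_i^*|^{-1}>|e_i|\,s/r\ge|b_{ij}|s^{j-1}\qquad(j\ge2).
\]
Hence $h_i$ is an isomorphism of $D(s)$ onto a disc. For $t=h_i(x)$, the element $x$ therefore lies in the closure of $\bar K(t)$. So $t$ is transcendental and $\bar K(t)$ is dense in $E\bar K$. The first paragraph completes the proof.
\end{proof}

\begin{Proposition}\label{one}
Let $V\subset V'$ be semiperfect of dimension one and residue characteristic $p>0$. Suppose that $\Gamma=\Gamma'$ and $K^{\sh}$ is algebraically closed in $K'^{\,\sh}$. Then $V/dV\to V'/dV'$ is ind-smooth for every nonzero $d\in V$.
\end{Proposition}

\begin{proof}
Henselization and completion change neither these quotients nor the inertia groups. So we may assume that $V$ and $V'$ are complete.

Suppose first that $K$ has characteristic $p$, so that $K$ and $K'$ are perfect. Let $y$ lift a transcendence basis of $k'/k$, and let $K_0$ be the algebraic closure of $K(y)$ in $K'$. By Lemma \ref{abh} and passage to the limit, $V'\cap K_0$ is ind-smooth over $V$. The field $K_0$ is perfect, so $K'/K_0$ is immediate by Hensel's lemma.

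Well-ordering a transcendence basis of $K'/K_0$ gives a continuous chain $(K_\alpha)$ from $K_0$ to $K'$ of subfields algebraically closed in $K'$, with $\trdeg K_{\alpha+1}/K_\alpha=1$. All of them are perfect and henselian. Put $V_\alpha=V'\cap K_\alpha$. The field $K_{\alpha+1}$ is a filtered union of fields $E$ to which Lemma \ref{curve} applies over $K_\alpha$. Passing to a dense subfield does not change the valuation ring modulo $d$. So Lemma \ref{kap} shows that $V_\alpha/dV_\alpha\to V_{\alpha+1}/dV_{\alpha+1}$ is ind-smooth. We conclude by transfinite induction.

Now let $K$ have characteristic zero. By \cite[07CM]{SP} and base change it suffices to take $d=p$. If $\mm=pV$, the map is an extension of perfect fields, which is ind-smooth. Otherwise there are values between $0$ and $\val(p)$. They lie in $p\Gamma$ by semiperfectness, so $\Gamma$ is not discrete and $K,K'$ are perfectoid.

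By \cite[Lemma 3.4, Theorem 3.7]{Sc}, tilting gives an extension $V^\flat\subset V'^{\,\flat}$ of perfect valuation rings of characteristic $p$. It functorially preserves value groups, residue fields and absolute Galois groups, hence also inertia groups. Moreover, $V/pV\to V'/pV'$ is identified with $V^\flat/\varpi V^\flat\to V'^{\,\flat}/\varpi V'^{\,\flat}$ for some nonzero $\varpi\in V^\flat$. The first case applies to this map.
\end{proof}

\begin{Proposition}\label{finite}
Let $V\subset V'$ be an extension of semiperfect valuation rings satisfying {\upshape(b)}. It is ind-smooth if $V\supset\bf Q$. In residue characteristic $p>0$ it is ind-smooth if {\upshape(c)} holds and $\dim V/pV<\infty$.
\end{Proposition}

\begin{proof}
Condition (1) of Proposition \ref{slice} holds by Theorem \ref{zt}. We check (2) at $\pp\ne0$. If $V_\pp\supset\bf Q$, take $\pp_1=0$ and apply Proposition \ref{zero} to the subquotient. Otherwise $p\in\pp$. If $\pp$ were the union of the primes strictly contained in it, infinitely many of them would contain $p$. So there is a largest prime $\pp_1\subsetneq\pp$. Apply Lemma \ref{perm} and Proposition \ref{one} to the resulting subquotient.
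\end{proof}

\section{The case when the dimension is infinite}

The value of a vector or a matrix is the least value of its entries. For an invertible $n\times n$ matrix $A$ in characteristic $p$ we put $\wp_A(z)=Az^{(p)}-z$, where $z^{(p)}=(z_1^p,\dots,z_n^p)$.

\begin{Lemma}\label{balls}
Let $K\subset E$ be perfect, strictly henselian valued fields of characteristic $p$ with the same value group $\Gamma$, and let $K$ be algebraically closed in $E$. Their valuation rings satisfy {\upshape(c)} if and only if the following holds.
\begin{enumerate}
\item[(c$'$)] Let $\gamma\le0$ in $\Gamma$, $A\in\GL_n(K)$, $f\in K^n$ and $z\in E^n$. If $A$, $A^{-1}$ and $\wp_A(z)-f$ have value $\ge\gamma$, then $\val(z-b)\ge2\gamma$ for some $b\in K^n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A convex subgroup $\Delta\subset\Gamma$ defines localizations $O\subset O'$ of the valuation rings, and these are henselian. Let $G=\Gal(\bar K/K)$, let $I$ be the inertia group of $O$, and let $J\subset I$ be the image of the inertia group of $O'$. Condition (c) says that $J=I$ for every $\Delta$.

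For $A\in\GL_n(O)$, the map $\wp_A$ is a finite \'etale isogeny of ${\bf G}_a^n$ over $O$. If $N$ is its kernel, then $H^1(G,N)=K^n/\wp_A(K^n)$, and the classes that vanish on $I$ are those represented in $O^n$. The same holds over $E$. Every finite ${\bf F}_p[G/I]$-module $N$ occurs in this way: take for $A$ the matrix of Frobenius on the free $O$-module $(N\otimes_{{\bf F}_p}O^{\sh})^{G/I}$.

Assume (c). Take data as in (c$'$) and let $\Delta$ be the convex subgroup generated by $\gamma$. The class of $f$ vanishes on $J=I$. So $f=\wp_A(b)+u$ with $b,u\in K^n$ and $\val(u)\ge m\gamma$ for some $m>0$. The vector $u_1=(A^{-1}u)^{(1/p)}$ satisfies $u=\wp_A(u_1)+u_1$ and $\val(u_1)\ge(m+1)\gamma/p$. Iterating, we arrange $\val(u)\ge2\gamma$. Then $y=z-b$ has $\val(\wp_A(y))\ge2\gamma$. If $\val(y)<2\gamma$, the identity $y^{(p)}=A^{-1}(y+\wp_A(y))$ gives $(p-1)\val(y)\ge\gamma$, which is absurd. This proves (c$'$).

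Assume (c$'$) and suppose that $J\ne I$ for some $\Delta$. The absolute Galois group of $E$ maps onto $G$, so $J$ is normal in $G$. The quotient $I/J$ is the Galois group of an immediate extension of $\Frac O^{\sh}$, hence a pro-$p$ group. So there is a $G$-equivariant surjection $I/J\to N$ onto a nonzero finite ${\bf F}_p[G/I]$-module. We have $H^2(G/I,N)=0$, since $G/I$ is the absolute Galois group of a field of characteristic $p$. Therefore $I\to N$ is the restriction of a class in $H^1(G,N)$.

Write $N=\ker\wp_A$ and represent this class by $f\in K^n$. It vanishes on $J$, so $\wp_A(z)-f\in O'^{\,n}$ for some $z\in E^n$. By (c$'$), with a suitable $\gamma\in\Delta$, there is $b\in K^n$ with $z-b\in O'^{\,n}$. Then $\wp_A(b)-f\in O^n$, so the class vanishes on $I$. This contradicts $N\ne0$.
\end{proof}

\begin{Proposition}\label{inf}
Let $V\subset V'$ be perfect of characteristic $p$, with $V$ strictly henselian and $\Gamma=\Gamma'$. If {\upshape(c)} holds, then $V'$ is ind-smooth over $V$.
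\end{Proposition}

\begin{proof}
Fix $w\colon B\to V'$ with $B$ finitely presented, and put $E=K'^{\,\sh}$. The pair $K\subset E$ satisfies the hypotheses of Lemma \ref{balls} and (c$'$). By \L o\'s's theorem this remains true for the ultrapowers of $K\subset K'\subset E$ along a nonprincipal ultrafilter on $\bf N$. A factorization of $w$ through a standard smooth algebra is expressed by finitely many equations, with some unknowns in $V$ and the others in $V'$. So a factorization over the ultrapowers gives one for $w$. We may therefore assume that $k$ is uncountable, with $E$ now some overfield of $K'$ having the properties just listed. Let $O_E$ be its valuation ring.

Let $F\subset E$ be a countable subfield, $z\in F$ and $x\in F^*$. Suppose that the ball $z+xO_E$ contains some $b\in K$. Choose $r\in K$ with $\val(r)=\val(x)$. Since $k$ is uncountable, there is $b'\in b+rV$ such that the residue of $(b'-z)/x$ is transcendental over the residue field of $F$. Then $F(b')$ has the same value group as $F$, and $b'\in K$ lies in the ball. When $z=0$ we also have $\val(b')=\val(x)$.

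Start with the field $F$ generated over ${\bf F}_p$ by the coefficients of a presentation of $B$ and the images of its generators. Its value group has finite rational rank. Perform the above adjunction countably many times, alternating with relative algebraic closure in $E$. We obtain a countable field $E_0\supset F$, algebraically closed in $E$, such that, with $K_0=K\cap E_0$,
\begin{enumerate}
\item $K_0$ and $E_0$ have the same value group, of finite rational rank;
\item a ball $z+xO_E$ with $z\in E_0$, $x\in E_0^*$ meets $K_0$ whenever it meets $K$.
\end{enumerate}
Both $K_0$ and $E_0$ are algebraically closed in $E$, hence perfect and strictly henselian. By (2) they inherit (c$'$), so they satisfy (c) by Lemma \ref{balls}. Then (c) also holds for the subextension $V\cap E_0\subset V'\cap E_0$. These rings are perfect of finite dimension and have the same value group, so this extension is ind-smooth by Proposition \ref{finite}. As $w$ is defined over it, $w$ factors through a smooth $V$-algebra.
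\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (b) and (c) are unchanged by strict henselization of $V'$ or of both rings. So Proposition \ref{nec} gives necessity in all cases.

For sufficiency, by Proposition \ref{finite} it remains to treat a strictly henselian $V$ of residue characteristic $p>0$. This case, applied to $V^{\sh}\subset V'^{\,\sh}$, also gives the first assertion. The proof of Proposition \ref{finite} verifies the hypotheses of Proposition \ref{slice}, except at primes $\pp\ni p$ that are unions of smaller primes. For such a $\pp$ choose $\pp_1\subsetneq\pp$ containing $p$. The ring $V/\pp_1$ is perfect and strictly henselian. So $V/\pp_1\subset V'/\pp_1'$ is ind-smooth by Lemma \ref{perm} and Proposition \ref{inf}. The condition at $\pp$ follows by base change.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), $V$ is strictly henselian and (c) is trivial. In (2) and (3), condition (b) means $\Gamma=\Gamma'$, and (c) holds at $\qq=0$ because $K$ is perfect. This gives (2). In (3) we have $K'^{\,\sh}=K'K^{\sh}$ and $K'\cap K^{\sh}=K$. Hence (c) at $\mm'$ holds exactly when $K$ is algebraically closed in $K'$.
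\end{proof}

\section{Limits of regular rings in mixed characteristic}

\begin{proof}[Proof of Theorem \ref{reg}]
Let $w\colon B\to V$ be a map with $B$ of finite type over $\bf Z$. Regular loci of $\bf Z$-algebras of finite type are open. So by \cite[07C3]{SP} it suffices to factor $w$ through a regular ring essentially of finite type over $\bf Z$. By Theorem \ref{zt} for $V[1/p]$ and Lemma \ref{std}, we may assume that $p^s$ is standard in $B$ for some $s>0$. Put $n=3s$.

If $\mm=pV$, then $V/p^nV$ is ind-smooth over ${\bf Z}/p^n{\bf Z}$ by \cite[07CM]{SP}, and Lemmas \ref{lift} and \ref{neron} finish the proof. Otherwise $p$ is a product of two nonunits. Their values lie in $p\Gamma$, hence so does $\val(p)$.

Let $\hat V$ be the $p$-adic completion, a valuation ring, and let $V^\flat=\varprojlim_{x\mapsto x^p}V/pV$. As a multiplicative monoid $V^\flat=\varprojlim_{x\mapsto x^p}\hat V$, so $V^\flat$ is a perfect valuation ring. Fontaine's map $\theta\colon{\bf W}(V^\flat)\to\hat V$ on Witt vectors is surjective by semiperfectness. Choose $y\in V^\flat$ with $\theta([y])$ of value $\val(p)/p$, and $z\in{\bf W}(V^\flat)$ with $p=\theta([y]^pz)$. Then $V^\flat/y^pV^\flat=V/pV$. Since $\hat V$ has no $p$-torsion, it follows that
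\[
V/p^nV={\bf W}(V^\flat)/(p^n,\;p-[y]^pz).
\]

By Theorem \ref{zt} and \cite[07CM]{SP}, the ring ${\bf W}(V^\flat)/(p^n)$ is ind-smooth over ${\bf Z}/p^n{\bf Z}$. Using Lemma \ref{lift}, we find a smooth $\bf Z$-algebra $S$ mapping to $V$, and $\eta,\zeta\in S$ with $\eta$ mapping into $\mm$, such that $B\to V/p^nV$ factors through $S/(p^n,p-\eta^p\zeta)$. The map $S\to V$ extends to
\[
S[T]/(p-\eta^p\zeta-p^nT).
\]
Let $R$ be the localization of this ring at the preimage of $\mm$. In the corresponding regular local ring of $S[T]$, the element $p$ is a regular parameter, while $\eta^p\zeta+p^nT$ lies in the square of the maximal ideal. So $R$ is regular. In particular it is a domain, and $p\ne0$ in $R$. As $B\to V/p^nV$ factors through $R/p^nR$, Lemma \ref{neron} factors $w$ through a smooth $R$-algebra, which is regular.
\end{proof}

\section{A counterexample over an imperfect base}

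Kuhlmann \cite{Ku1} showed that, over an imperfect henselian field, an equation in additive polynomials can become solvable in a regular immediate extension. Our example uses the same phenomenon. It is a torsor under a form of the additive group.

\begin{proof}[Proof of Theorem \ref{ex}]
For $n\ge0$ let $k_n={\bf F}_p(a,\beta_1,\dots,\beta_n,\alpha_n)$ be a rational function field. Embed $k_{n-1}$ in $k_n$ by $\alpha_{n-1}=\beta_n^p+a\alpha_n^p$, and put $k=\bigcup_nk_n$. Then $a\notin k^p$, and $\alpha_{n+1}$ is transcendental over $k_n$.

Let $H$ be the field of Hahn series in $\pi$ with coefficients in $k$ and exponents in ${\bf Z}[1/p]$. Let $K\subset H$ be the henselization of $k(\pi^{1/p^\infty})$. Put
\[
x=\sum_{i\ge1}\alpha_i\pi^{-1/p^i},\qquad y=\sum_{i\ge1}\beta_i\pi^{-1/p^i},\qquad K'=K(x,y).
\]
The extension $V\subset V'$ of their valuation rings is immediate, and
\begin{equation}\label{tors}
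y^p+ax^p=x+\alpha_0/\pi.
\end{equation}
An element $c\in\bar K$ is algebraic over some $k_n(\pi)$. So it lies in the algebraically closed field of Hahn series with coefficients in $\bar k_n$ and rational exponents. As $\alpha_{n+1}\notin\bar k_n$, we get
\begin{equation}\label{far}
\val(x-c)<0\qquad\text{for all }c\in\bar K.
\end{equation}

Suppose that $V'$ is ind-smooth over $V$. Multiplied by $\pi^p$, equation \eqref{tors} becomes an equation over $V$ for $\pi x,\pi y\in V'$. It is then solvable in a smooth $V$-algebra with a $k$-point, hence in the henselian ring $V$. So \eqref{tors} has a solution $(x_0,y_0)$ in $K$. The differences $\xi=x-x_0$ and $\eta=y-y_0$ satisfy $\eta^p+a\xi^p=\xi$. Since $a\notin k^p$, the left side has value at most $p\val(\xi)$. Thus $\val(\xi)\ge0$, contrary to \eqref{far}.

Now put $V_1=V[a^{1/p}]$ and $V_1'=V'[a^{1/p}]=V'\otimes_VV_1$. As $X^p-a$ is irreducible over $k$, these are valuation rings with value group ${\bf Z}[1/p]$. Let $K_1=\Frac V_1$ and $t=y+a^{1/p}x$. Then $t^p=x+\alpha_0/\pi$, so $\Frac V_1'=K_1(t)$. By \eqref{far}, $\val(t-c)<0$ for all $c\in\bar K$. On the other hand, the sum $t_n\in K_1$ of the first $n$ terms of $t$ has $\val(t-t_n)=-1/p^{n+1}$. Hence $(*)$ holds over $K_1$, and $V_1'$ is ind-smooth over $V_1$ by Lemma \ref{kap}.

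The assertion on the cotangent complex follows by flat base change and faithfully flat descent. Condition (b) is clear. By Proposition \ref{nec} for $V_1\subset V_1'$, the algebraic closure of $K^{\sh}_{\qq\cap V}$ in $K'^{\,\sh}_\qq$ lies in the degree $p$ extension $K^{\sh}_{\qq\cap V}(a^{1/p})$. It does not contain $a^{1/p}$, because $K'^{\,\sh}_\qq$ is separable over $K'$. This proves (c).
\end{proof}

\end{document}
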